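# Cantilever Frequency Shift and Quantum Dynamics in Magnetic Resonance Force Microscopy Beyond the Adiabatic Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the single-spin frequency shift in the oscillating cantilever-driven adiabatic reversals (OSCAR) technique without assuming that the reversals are adiabatic. The quantum spin-cantilever problem is transformed exactly into that of a classically driven spin, with a small extra field which does not depend on the *rf* amplitude. This gives the energy levels and the frequency shift with explicit error bounds. For experimental parameters the error is at most about $10^{-5}$ of the largest possible signal. We find this largest signal and show that it can be approached with non-adiabatic reversals. Away from resonances, we prove that the wave function consists of two branches at all times and forms a Schrödinger cat state.

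## 1. Introduction

In the OSCAR version of magnetic resonance force microscopy [1], a vibrating magnetic tip sweeps a spin through resonance twice per period. The spin reacts on the tip and changes its frequency $\omega_c$. A single electron spin has been detected in this way [2].

Berman, Borgonovi and Tsifrinovich [3] gave the first quantum treatment. In the dimensionless notation of Section 2, they estimated the shift at cantilever amplitude $z_m$ as

$$\frac{\Delta\omega_c}{\omega_c}=\mp\frac{\eta^2}{\sqrt{2\eta^2z_m^2+\varepsilon^2}}.\tag{1}$$

They proposed partial reversals to enlarge it, and observed a cat state in simulations with a coupling a hundred times the experimental one. Other classical [4,5] and quantum [6] treatments also rely on adiabatic motion. For full adiabatic reversals the accepted shift is $2\eta/\pi z_m$ [2].

The Hamiltonian is that of the quantum Rabi model. Its correspondence with a driven spin goes back to Shirley [7] and holds in the limit of weak coupling and large amplitude [8]. The splitting of a coherent state into branches attached to Floquet states was described by Finney and Gea-Banacloche [9] and by Twyeffort and Armour [10], using approximations without error bounds. Exact spectral equations are known [11–13], as are bounds which locate a level to within one oscillator quantum [14]. The best rigorous asymptotic formula for level $n$ that we know of is due to Boutet de Monvel and Zielinski [15]. It holds at fixed parameters, and its remainder $O(n^{-1/2+\epsilon})$ is of larger order than the OSCAR signal itself.

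Here we obtain a formula whose error is explicit, uniform in the *rf* amplitude, and smaller than the largest signal by a factor of order $\eta^2$. Section 2 defines the model and the driven spin. In Section 3, we derive the main result, Eq. (19), and reduce the remainder of [15] to $O(n^{-3/4}\ln n)$. In Section 4, we find the signal and its maximum. In Section 5, we treat the time evolution.

## 2. The Hamiltonian and the classically driven spin

We use the model of [3], with $\vec S=\vec\sigma/2$ and $g=\eta/\sqrt2$:

$$\mathcal H=\tfrac12(p^2+z^2)+\varepsilon S_x-2\eta zS_z=a^\dagger a+\tfrac12+\tfrac\varepsilon2\sigma_x-g(a+a^\dagger)\sigma_z.\tag{2}$$

The time is $\tau=\omega_ct$, $\varepsilon\ge0$ is the *rf* Rabi frequency in units of $\omega_c$, and $\eta>0$ is proportional to the field gradient. For the experiment [1], the values quoted in [3] are

$$\eta=2.9\times10^{-3},\qquad z_m=8.8\times10^5,\qquad\varepsilon=390.\tag{3}$$

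The parity $P=(-1)^{a^\dagger a}\sigma_x$ is conserved. In each sector $\mathcal H$ has discrete spectrum and is tridiagonal with nonzero off-diagonal elements, so its levels are nondegenerate. For $s=\pm1$, let $E_{n,s}$ be level number $n$, counted upward from zero, in the sector $P=(-1)^ns$. At $\varepsilon=0$ we have $E_{n,s}=n+\frac12-g^2$.

A spin driven by a prescribed vibration of amplitude $\zeta>0$ has the Hamiltonian

$$h(\tau)=\tfrac\varepsilon2\sigma_x-\eta\zeta\cos\tau\,\sigma_z.\tag{4}$$

We write $A=2\eta\zeta$ for the sweep amplitude and $U(\tau)$ for the propagator. Since $h(\tau+\pi)=\sigma_xh(\tau)\sigma_x$, we have $U(\tau+\pi)=\sigma_xU(\tau)M$, where $M=\sigma_xU(\pi)$. The matrix $M$ is unitary with determinant $-1$. Its eigenvalues are therefore $se^{-i\pi s\lambda}$, with the quasienergy $\lambda$ defined by

$$\sin\pi\lambda(\zeta)=\tfrac i2\,\mathrm{tr}\,M,\qquad|\lambda|\le\tfrac12.\tag{5}$$

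Let $\varphi_s(0)$ be the orthonormal eigenvectors, and put $\varphi_s(\tau)=e^{is\lambda\tau}U(\tau)\varphi_s(0)$. Then $\varphi_s(\tau+\pi)=s\sigma_x\varphi_s(\tau)$. The self-adjoint operator $K(\zeta)=-i\partial_\tau+h(\tau)$ on $2\pi$-periodic spinors has the orthonormal eigenbasis

$$\Phi^0_{n,s}=e^{in\tau}\varphi_s(\tau),\qquad K\Phi^0_{n,s}=(n+s\lambda)\Phi^0_{n,s},\qquad n\in\mathbb Z.\tag{6}$$

Parity acts as $F(\tau)\to\sigma_xF(\tau+\pi)$ and equals $(-1)^ns$ on $\Phi^0_{n,s}$.

In the Fourier basis, each sector of $K$ is tridiagonal with a constant nonzero off-diagonal element. The Wronskian of two square-summable solutions is constant and tends to zero, so the eigenvalues in a sector are nondegenerate. Hence their smallest spacing, $\Gamma(\zeta)=1-2|\lambda|$, is positive, and $\lambda$ is analytic in $\zeta$. A small $\Gamma$ means a resonance between the spin precession and an odd harmonic of the vibration.

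Let $\vec m(\tau)=\varphi_+^\dagger\vec\sigma\varphi_+$. The Hellmann–Feynman formula gives

$$\delta(\zeta)\equiv\frac{\lambda'(\zeta)}\zeta=-\frac\eta{\pi\zeta}\int_{-\pi/2}^{\pi/2}m_z(\tau)\cos\tau\,d\tau,\qquad|\delta|\le\frac{2\eta}{\pi\zeta}.\tag{7}$$

## 3. Energy levels of the spin-cantilever system

We consider levels above the threshold

$$E_*=1+\max(\varepsilon/2,\;50\eta^2,\;50\eta^6).\tag{8}$$

For the parameters (3), $E_*=196$, while the cantilever energy is $4\times10^{11}$. In the derivation, $E$ is complex with $\mathrm{Re}\,E>E_*-1$, and

$$x=E-\tfrac12+g^2,\qquad\zeta(E)=\sqrt{2E+\tfrac34\eta^2},\qquad q=\frac\eta{2\zeta}.\tag{9}$$

All roots and powers are principal. In this half-plane $|\zeta|\ge10\max(\eta,\eta^3)$, so $|q|\le1/20$.

*Transformation to a driven spin.* In the Bargmann representation $a^\dagger=w$, $a=d/dw$, the equation $\mathcal H\psi=E\psi$ reads

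$$\psi_1'=\Big(g+\frac x{w-g}\Big)\psi_1-\frac{\varepsilon\,\psi_2}{2(w-g)},\qquad\psi_2'=\Big(-g+\frac x{w+g}\Big)\psi_2-\frac{\varepsilon\,\psi_1}{2(w+g)}.\tag{10}$$

The substitution $w=g\cosh u$ maps the half-plane $\mathrm{Re}\,u>0$, taken modulo $2\pi i$, onto the plane cut along $[-g,g]$. Define

$$F=(1-e^{-2u})^{-x}\begin{pmatrix}\tanh^{1/2}(u/2)\,\psi_1\\ \tanh^{-1/2}(u/2)\,\psi_2\end{pmatrix}.\tag{11}$$

Using $dw/(w\mp g)=(\coth u\pm1/\sinh u)\,du$, we obtain

$$\partial_uF=\big(x+B\sigma_z-\tfrac\varepsilon2\sigma_x\big)F,\qquad B=g^2\sinh u+\frac{x+1/2}{\sinh u}.\tag{12}$$

The parity condition $\sigma_x\psi(-w)=P\psi(w)$ becomes $\sigma_xF(u+i\pi)=PF(u)$.

Monodromy and gauge transformations of (10) have been used before [12,13]. The essential step here is to restrict (12) to the energy-dependent line $u=-\ln q+i\tau$. On this line,

$$B=\frac{g^2}{2q}e^{i\tau}+\Big(2x+1-\frac{g^2}2\Big)qe^{-i\tau}+\frac{(2x+1)q^3e^{-3i\tau}}{1-q^2e^{-2i\tau}}.$$

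By (9), the first two coefficients both equal $\eta\zeta/2$, and $2x+1=\zeta^2(1+q^2)$. Thus

$$B=\eta\zeta\cos\tau+r(\tau),\qquad r=\frac{\eta^3}{8\zeta}\,\frac{(1+q^2)e^{-3i\tau}}{1-q^2e^{-2i\tau}}.\tag{13}$$

Every eigenfunction of $\mathcal H$ therefore gives a solution, at $\kappa=1$, of

$$\big[K(\zeta)-\kappa r\sigma_z\big]F=xF,\qquad\sigma_xF(\tau+\pi)=PF(\tau).\tag{14}$$

At $\kappa=0$ this is the driven spin of Section 2. The two problems differ only by the small complex field $r$, which does not contain $\varepsilon$.

*Absence of spurious solutions.* Conversely, a solution of (14) at $\kappa=1$ continues to all $\mathrm{Re}\,u>0$. It gives a solution of (10) with a Laurent series $\sum_k\psi^{(k)}w^k$ convergent for $|w|>g$. The spinors $v_k=\psi^{(-1-k)}/\sqrt{k!}$, $k\ge0$, decrease faster than exponentially and satisfy the closed system

$$\big(k+\tfrac12+E-\tfrac\varepsilon2\sigma_x\big)v_k=g\sigma_z\big(\sqrt k\,v_{k-1}-\sqrt{k+1}\,v_{k+1}\big).\tag{15}$$

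Multiply by $v_k^\dagger$, sum over $k$, and take the real part. The right side gives zero because its matrix is anti-Hermitian. The left side is positive definite because $\mathrm{Re}\,E>\varepsilon/2$. Hence all $v_k$ vanish and $\psi$ is entire.

The coefficients of (10) are bounded at infinity, so $\psi$ grows at most exponentially and belongs to the domain of $\mathcal H$. Thus $E$ is a true level, and is real.

Let $M_\kappa$ be the matrix $M$ computed with $h-\kappa r\sigma_z$. Problem (14) has a nonzero solution exactly at the zeros of the analytic function

$$G_\kappa(E)=\det(e^{i\pi x}M_\kappa-P)=-2ie^{i\pi x}\Big(\sin\pi x-\frac{iP}2\,\mathrm{tr}\,M_\kappa\Big).\tag{16}$$

The zeros of $G_1$ are simple, by a self-adjointness argument also used in [13]. Suppose $E_0$ were a multiple zero. The matrix $T=e^{i\pi x}M_1-P$ is nonzero at $E_0$, since the level is nondegenerate. Some column $v(E)$ of its adjugate then satisfies $v(E_0)\ne0$ and $Tv=O((E-E_0)^2)$.

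The solution $\psi$ generated by $F|_{\tau=0}=v(E)$ obeys the parity condition to the same order. Its derivative $\tilde\psi=\partial_E\psi$ at $E_0$, taken at fixed $u$, therefore has parity $P$ and satisfies $(\mathcal H-E_0)\tilde\psi=\psi$. Since $\psi$ is entire, the negative Laurent coefficients of $\tilde\psi$ obey (15) and vanish. So $\tilde\psi$ is also entire and of exponential growth. Then $\|\psi\|^2=\langle\psi|(\mathcal H-E_0)\tilde\psi\rangle=0$, a contradiction.

*Location of the zeros.* For real $E$ and integer $k$, put

$$f_k(E)=x-k-(-1)^kP\lambda(\zeta(E)),\qquad\rho(E)=\frac{\eta^3}{7\zeta(E)}\le\frac1{70}.$$

Let $E=E'+iE''$ be a zero of $G_\kappa$ with $0\le\kappa\le1$. We have $|\zeta(E)|\ge\zeta(E')$ and $|\zeta(E)-\zeta(E')|\le|E''|/\zeta(E')$. Regard the operator in (14) as a bounded perturbation of the self-adjoint operator $K(\zeta(E'))$. The distance from $x$ to the unperturbed spectrum in the sector $P$ cannot exceed the norm of the perturbation. Hence, for some $k$,

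$$\sqrt{f_k(E')^2+E''^2}\le\frac{|E''|}{10}+\kappa\,\frac{401}{399}\,\frac{\eta^3}{8\zeta(E')}.\tag{17}$$

The left side is at least $|E''|$, and also at least $\sqrt{0.99}\,|f_k|+|E''|/10$. Therefore

$$|E''|<1,\qquad|f_k(E')|<\rho(E').\tag{18}$$

By (7) and (8), $|f_k'-1|=|\delta|<0.064$ and $|\rho'|\le1/7000$. So the set $|f_k|<\rho$ is an interval $I_k$ shorter than $0.04$. Since $f_k-f_{k+1}\ge\Gamma>0$ and $f_k-f_{k+2}=2$, the intervals are ordered by $k$, and they overlap in clusters of at most two.

*Counting the levels.* Take a cluster which meets $[E_*,\infty)$, and the rectangle over it with $|E''|\le1$. By (18), no $G_\kappa$ vanishes on the boundary. The number of zeros inside is thus independent of $\kappa$.

At $\kappa=0$, Eq. (17) shows that the zeros are real and are those of the $f_k$, one for each interval. They are simple, because the derivative of the bracket in (16) is then $\pi\cos\pi\lambda\,[(-1)^k-P\delta]\ne0$. Hence each cluster contains as many levels of parity $P$ as it has intervals.

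It follows that level number $n$ lies in the cluster of $I_{n+\ell}$, with an integer $\ell$ independent of $n$. Let $x_n$ be its value of $x$. Since $\rho$ and $\delta$ tend to zero at high energy, $x_n+x_{n+1}-2n-1\to2\ell$. By the min-max principle, a change of $\varepsilon$ moves each level by at most half that change. So the integer $\ell$ is continuous in $\varepsilon$. It vanishes at $\varepsilon=0$, and therefore always.

Let $E\ge E_*$ be level number $n$. If $E\in I_n$, then $|f_n(E)|<\rho(E)$. Otherwise $E$ lies in a neighboring interval $I_k$ which shares a point $E_1$ with $I_n$. In that case $|E-E_1|\le[\rho(E)+\rho(E_1)]/0.93$, which implies $\rho(E_1)\le1.001\rho(E)$. Then

$$|f_n(E)|\le\rho(E_1)+1.07|E-E_1|<3.5\rho(E).$$

This second case requires $\Gamma\le|f_n(E)-f_k(E)|<4.5\rho(E)<\eta^3/\zeta$. We have proved the main result.

*For all $\eta>0$ and $\varepsilon\ge0$, every level $E_{n,s}\ge E_*$ satisfies*

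$$\boxed{E_{n,s}=n+\frac{1-\eta^2}2+s\lambda(\zeta)+R_{n,s},\qquad|R_{n,s}|\le\frac{\eta^3}{2\zeta},\qquad\zeta=\sqrt{2E_{n,s}+\tfrac34\eta^2}.}\tag{19}$$

*If $\Gamma(\zeta)\ge\eta^3/\zeta$, then $|R_{n,s}|\le\eta^3/7\zeta$.*

The counting also shows that all levels with $n\ge E_*+1+\eta^2/2$ are covered. No adiabatic or non-resonance condition is needed for (19).

As an application, we let $n\to\infty$ at fixed $\eta$ and $\varepsilon$. Put $\Theta=2\int_0^\tau B\,d\tau'$. By (13), $\Theta-A\sin\tau$ and its derivative are $O(1/A)$. Write the propagator of $h-r\sigma_z$ as $e^{i\Theta\sigma_z/2}\tilde U$. Then $\partial_\tau\tilde U=b\tilde U$, where $b$ is off-diagonal with elements $-\frac{i\varepsilon}2e^{\mp i\Theta}$.

On $[0,\pi/2]$, the van der Corput estimates give $Q=\int_0^\tau b=O(\min[A^{-1/2},(A\cos\tau)^{-1}])$. Hence $\int\|Q\|=O(A^{-1}\ln A)$. Integration by parts gives $\tilde U=1+Q\tilde U-\int_0^\tau Qb\tilde U$. Since $Qb$ is diagonal, the diagonal part of $\tilde U$ is $1+O(A^{-1}\ln A)$ and its off-diagonal part is $Q+O(A^{-3/2}\ln A)$.

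The same estimates hold from $\pi$ back to $\pi/2$. Combining the two unimodular matrices, and using $\int_0^\pi\cos\Theta\,d\tau=\pi J_0(A)+O(A^{-3/2})$, we turn $G_1=0$ into

$$\sin\pi x=\tfrac12P\pi\varepsilon J_0(A)+O(A^{-3/2}\ln A).$$

By (19), $|x-n|\le0.55$ and $A=2\eta\sqrt{2n+1}+O(n^{-1/2})$. Therefore

$$E_{n,s}=n+\frac{1-\eta^2}2+\frac{s\varepsilon}2J_0\big(2\eta\sqrt{2n+1}\big)+O(n^{-3/4}\ln n).\tag{20}$$

Replacing the Bessel function by its leading asymptotic term gives the formula of [15], with the remainder reduced from $O(n^{-1/2+\epsilon})$.

## 4. The OSCAR signal and its maximum

The cantilever frequencies, in units of $\omega_c$, are $\omega_{n,s}=E_{n+1,s}-E_{n,s}$. In Section 5 we show that, away from resonances, these are the frequencies present in $\langle z(\tau)\rangle$.

Let both levels exceed $E_*$. We subtract the two equations (19) and apply the mean value theorem, with $d\lambda/dE=\delta$. This gives $\omega_{n,s}>0$ and

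$$\frac{\Delta\omega_c}{\omega_c}\equiv\omega_{n,s}-1=\frac{s\delta(\bar\zeta)+R}{1-s\delta(\bar\zeta)},\qquad|R|\le\frac{\eta^3}\zeta.\tag{21}$$

Here $\zeta=\zeta(E_{n,s})$, and $\bar\zeta$ lies between $\zeta$ and $\zeta(E_{n+1,s})$. It follows from (7) that

$$\frac{|\Delta\omega_c|}{\omega_c}\le\frac{2\eta/\pi+\eta^3}{\zeta-2\eta/\pi}.\tag{22}$$

Thus the value known for full adiabatic reversals is, up to the small corrections shown, an upper limit for every *rf* amplitude allowed by (8). The estimate (1) is recovered from (7) by two approximations. One takes $\vec m$ along the effective field $(\varepsilon,0,-A\cos\tau)$, and replaces $\cos^2\tau$ by $1/2$ in the length of that field.

For the parameters (3), the error in (21) is below $2.8\times10^{-14}$. The limit (22) is $2.10\times10^{-9}$, so the value $2.3\times10^{-9}$ given by (1) is too large. For the partial reversals of [3], with $z_m=1.72\times10^3$, the limit is $1.07\times10^{-6}$, compared with the estimate $7\times10^{-7}$ given there.

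Next, we find how large an *rf* field is needed to approach the limit. The Bloch vector of any solution of (4) obeys $\dot m_z=\varepsilon m_y$ and $\dot m_x=A\cos\tau\,m_y$. Integrating $\dot m_z=\varepsilon\dot m_x/(A\cos\tau)$ by parts, we get

$$|m_z(\tau)-m_z(0)|\le\frac{2\varepsilon}{A\cos\tau},\qquad|\tau|<\frac\pi2.\tag{23}$$

The analogous bound holds around $\tau=\pi$. The spectral decomposition $M=\cos\pi\lambda\;\vec m(0)\cdot\vec\sigma-i\sin\pi\lambda$ gives

$$U_{21}(\pi)=m_z(0)\cos\pi\lambda-i\sin\pi\lambda.\tag{24}$$

Let $W=|U_{21}(\pi)|^2$ be the probability of reversal in one sweep. From (7), (23) and (24),

$$\left|\frac{\pi\zeta}{2\eta}|\delta|-\sqrt{1-\frac{1-W}{\cos^2\pi\lambda}}\right|\le\frac{\pi\varepsilon}A.\tag{25}$$

The square root is at most $\sqrt W$, with equality at $\lambda=0$.

To see that $\lambda=0$ occurs, we use

$$\partial_AU(\pi)=\frac i2\int_0^\pi\cos\tau\,U(\pi)U(\tau)^{-1}\sigma_zU(\tau)\,d\tau.$$

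By (23), we can move $\sigma_z$ to the right end for $\tau<\pi/2$ and to the left end for $\tau>\pi/2$. This changes the integrand by at most $2\varepsilon/A$ in norm. Hence

$$|\partial_AU_{21}(\pi)-iU_{21}(\pi)|\le\pi\varepsilon/A.\tag{26}$$

Now let $A\to\infty$ with $\varepsilon^2/A\to\nu>0$. By (23), $m_z$ changes by $O(1/L)$ outside the window $|\tau-\pi/2|\le L/\sqrt A$. Inside it, in the time $t'=\sqrt A(\tau-\pi/2)$, the Hamiltonian converges uniformly to $(\sqrt\nu\,\sigma_x+t'\sigma_z)/2$. The Landau–Zener reversal probability for this Hamiltonian is $1-e^{-\pi\nu/2}$ [16]. Letting $L\to\infty$, we find that this is the limit of $W$.

By (26), the phase of $U_{21}(\pi)$ then grows with $A$ at a rate tending to one. So $\lambda$ has zeros spaced asymptotically by $\pi$ in $A$. This is the familiar Stückelberg interference of successive sweeps [17]. At these zeros,

$$\frac{\pi\zeta}{2\eta}|\delta|\to\sqrt{1-e^{-\pi\nu/2}},\tag{27}$$

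and by (25) no other amplitudes give a larger limit. Between consecutive zeros, $\delta$ vanishes by Rolle's theorem.

Taking $\nu$ large and $\eta$ small shows that the constant $2/\pi$ in (22) cannot be lowered. Also, the adiabatic condition $\nu\gg1$ of [3] is not necessary for a large signal. The limit (27) is $0.89$ at $\nu=1$ and $0.98$ at $\nu=2$. The parameters (3) have $\nu\approx30$, so these values correspond to 30 and 15 times less *rf* power. To use this, one must hold the amplitude within a fraction of $\pi/2\eta\approx540$, which is less than its thermal spread at 3 K.

## 5. Quantum dynamics and the Schrödinger cat state

Let the cantilever start in a coherent state and the spin in any pure state:

$$\Psi(0)=|\alpha\rangle\otimes\sum_sb_s\varphi_s(0),\qquad\alpha=\frac{z_m}{\sqrt2},\qquad\mu\equiv\eta+\frac{\varepsilon+2}{z_m}\le\frac1{10}.\tag{28}$$

In this section $\lambda,\delta,\Gamma,K$ and $\varphi_s$ refer to $\zeta=z_m$ unless another amplitude is shown. We write $c_n=e^{-\alpha^2/2}\alpha^n/\sqrt{n!}$ and $j=(n,s)$.

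We use the phase representation [8], in which the Fock state $|n\rangle$ is the function $e^{in\phi}$. With $N=-i\partial_\phi$, we have $a=e^{-i\phi}\sqrt N$ and $a^\dagger=e^{i\phi}\sqrt{N+1}$. The eigenvectors $\Phi_j$ of $\mathcal H$ then lie in the same space as the eigenvectors $\Phi^0_j(\phi)$ of $K+\frac12$. The latter have energies $E^0_j=n+\frac12+s\lambda$.

Call a sequence $d_j$ *admissible* if $|d_j|=|b_s|c_n$ for $n\ge\alpha^2/2$ and $d_j=0$ otherwise. Its phases are arbitrary, so time evolution preserves admissibility. The omitted terms have norm at most $2/\alpha$, by Chebyshev's inequality.

Condition (28) implies $z_m\ge20+10\varepsilon$, so (19) applies to all retained levels. It gives $|E_j-n|\le1$ and $\zeta(E_j)\ge0.7z_m$. Thus $y_j=\zeta(E_j)-z_m$ satisfies $|y_j|\le(2|n-\alpha^2|+2.01)/(1.7z_m)$. The second and fourth central Poisson moments are $\alpha^2$ and $3\alpha^4+\alpha^2$. Hence, in the norm of square-summable sequences,

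$$\|yd\|\le0.9,\qquad\|y^2d\|\le1.4,\qquad\|(E-E^0)d\|\le0.55\eta^2+\tfrac{2\eta}\pi\|yd\|\le0.7\eta.\tag{29}$$

Let $\psi=\sum d_j\Phi_j$ and $Y=\|(N+\frac12-\alpha^2)\psi\|$. We have $\|(\mathcal H-\alpha^2)\psi\|\le\alpha+1$ and $\|z\psi\|^2\le z_m^2+2Y$. Equation (2) then gives

$$Y\le\alpha+1+\varepsilon/2+\eta(z_m+Y/z_m),$$

so $Y\le0.82z_m$. Since $|\sqrt n-\alpha|\le|n-\alpha^2|/\alpha$, the difference $V=\mathcal H-K-\frac12$ satisfies

$$\|V\psi\|\le\frac\eta{z_m}(2Y+1)\le1.7\eta.\tag{30}$$

Let $X_{ij}=\langle\Phi^0_i|\Phi_j\rangle$, with phases chosen so that $X_{jj}\ge0$. For every admissible $d$, Eqs. (29) and (30) give

$$Z_{ij}\equiv(E^0_i-E^0_j)X_{ij}=\langle\Phi^0_i|(E_j-E^0_j-V)\Phi_j\rangle,\qquad\|Zd\|\le2.4\eta.\tag{31}$$

By parity, an off-diagonal element of $X$ vanishes unless $|E^0_i-E^0_j|\ge\Gamma$.

We solve (31) for $X$ by the method of Bhatia, Davis and McIntosh [18]. Consider integrable functions $\xi$ with $\int\xi(t)e^{i\omega t}dt=1/\omega$ for $|\omega|\ge\Gamma$. By a theorem of Sz.-Nagy [19], the infimum of $\int|\xi|$ over such functions is $\pi/2\Gamma$. The off-diagonal part of $X$ equals $\int\xi(t)e^{iE^0t}Ze^{-iE^0t}dt$. Since $e^{-iE^0t}d$ is admissible, this part applied to $d$ has norm at most $3.8\eta/\Gamma$.

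For the diagonal part we use $(1-X_{jj})^2\le\sum_{i\ne j}|X_{ij}|^2\le\Gamma^{-2}\sum_i|Z_{ij}|^2$. Averaging $\|Zd\|^2$ over independent phases of the $d_j$ shows that its contribution is at most $2.4\eta/\Gamma$. Thus, for every admissible $d$,

$$\Big\|\sum_jd_j(\Phi_j-\Phi^0_j)\Big\|\le\frac{6.2\eta}\Gamma.\tag{32}$$

It remains to relate these sums to product states. The coherent state $|\alpha e^{-i\vartheta}\rangle$ is the function $C(\phi-\vartheta)$, where $C(\phi)=\sum c_ne^{in\phi}$. From $e^{i\phi}C=\sqrt NC/\alpha$ we get $\|(e^{i\phi}-1)C\|\le1/\alpha$. Any normalized combination $\varphi$ of $\varphi_\pm$ has $|\varphi'|\le\frac12+\frac\varepsilon2+\eta z_m\le\mu z_m$. An arc of at most $\pi$ is no longer than $\pi/2$ times its chord, so

$$\big\|C(\phi-\vartheta)[\varphi(\phi)-\varphi(\vartheta)]\big\|\le\frac{\pi\mu z_m}{2\alpha}\le2.3\mu.\tag{33}$$

We apply (33) to $\Psi(0)$, drop the terms with $n<\alpha^2/2$, and pass to the exact eigenvectors by (32). We then evolve exactly, use (32) again, and restore the dropped terms. The errors add up to $2.3\mu+4/\alpha+12.4\eta/\Gamma\le15\mu/\Gamma$. *For all times, therefore,*

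$$\Big\|\Psi(\tau)-\sum_sb_s\varphi_s(\phi)\sum_nc_ne^{in\phi-iE_{n,s}\tau}\Big\|\le\frac{15\mu}\Gamma.\tag{34}$$

The two branches keep the weights $|b_\pm|^2=\cos^2(\theta/2)$ and $\sin^2(\theta/2)$. Here $\theta$ is the angle between the initial spin and $\vec m(0)$, which replaces the effective field of [3] as the Stern–Gerlach axis.

Energy conservation gives $\|(\mathcal H-\alpha^2)\Psi(\tau)\|\le\alpha+\mu z_m$. The argument before (30) then yields $\|(N-\alpha^2)\Psi(\tau)\|\le z_m$. So $\langle z\rangle/z_m$ differs from $\langle\cos\phi\rangle$ by at most $2/z_m$. We evaluate $\langle\cos\phi\rangle$ from (34), and replace $c_nc_{n+1}$ by $c_n^2$ at a cost of $1/\alpha$. For all times,

$$\Big|\frac{\langle z(\tau)\rangle}{z_m}-\sum_s|b_s|^2\sum_nc_n^2\cos\omega_{n,s}\tau\Big|\le\frac{32\mu}\Gamma.\tag{35}$$

Thus, for $\Gamma\gg\mu$, the observed shifts are those of (21), and they do not depend on $\theta$.

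Finally, we linearize the energies in $n$. The second-order perturbation formula for $K$ gives $|\lambda''(\zeta)|\le\eta^2/\Gamma(\zeta)$. For $\eta|y|\le\Gamma/2$, Eq. (7) gives $\Gamma(z_m+y)\ge(1-2/\pi)\Gamma$, and we use Taylor's formula. For larger $|y|$ we use $|\lambda'|\le2\eta/\pi$ directly. In both cases,

$$|\lambda(z_m+y)-\lambda-\lambda'y|\le2.6\,\eta^2y^2/\Gamma.\tag{36}$$

We have $y_j=(E_j-E_m)/z_m-y_j^2/2z_m$, where $E_m=\alpha^2-3\eta^2/8$. Substitution in (19) gives $E_j=\beta_s+\omega_sn+e_j$, with

$$\omega_s=\frac1{1-s\delta},\qquad\beta_s=\omega_s\Big[\frac{1-\eta^2}2+s(\lambda-\delta E_m)\Big].$$

By (29) and (36), $\|ed\|\le4\eta\mu/\Gamma$. We drop $e_j$ from the phases before restoring the omitted terms in (34), and apply (33) to each branch. The result is

$$\Big\|\Psi(\tau)-\sum_sb_se^{-i\beta_s\tau}\,|\alpha e^{-i\omega_s\tau}\rangle\otimes\varphi_s(\omega_s\tau)\Big\|\le(19+4\eta|\tau|)\frac\mu\Gamma.\tag{37}$$

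This establishes the cat state described approximately in [3,9,10]. The two cantilever trajectories are $z_m\cos\omega_\pm\tau$. The two spin functions are taken at different phases, so in general they are not orthogonal, as was observed in [3].

For the parameters (3), $\mu\approx3.3\times10^{-3}$, and the error in (34) is at most about $0.05/\Gamma$. At $\tau=5/\eta$, the error in (37) is at most about $0.13/\Gamma$. At that time, for a signal $|\delta|=0.6\,\eta/z_m$, the overlap of the two coherent states has fallen to about $e^{-9}$.

## Conclusion

We reduced the quantum OSCAR problem exactly to that of a driven spin in a weak additional field. The resulting levels (19) and frequency shift (21) have errors of order $\eta^3/z_m$, whether the reversals are full, partial or non-adiabatic. To leading order the signal cannot exceed $2\eta/\pi z_m$. For large sweeps and suitable amplitudes, 89% of this value is reached already at $\varepsilon^2=2\eta z_m$.

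The spectral results include the resonances. The dynamical results are informative only for $\Gamma\gg\mu$. All results concern the closed system (2), so we have not improved on the treatment of decoherence in [3].
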